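\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cl}{\overline}
\newcommand{\p}{\partial}
\newcommand{\W}{\Omega}
\newcommand{\z}{\zeta}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Comparison of the Szeg\H{o} and Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Barrett and Lee comparing the invariant Szeg\H{o} metric with the Bergman metric in dimension $n\ge3$. The boundary asymptotics of both kernels are read off from one Cauchy--Fantappi\`e formula, without the Monge--Amp\`ere equation or CR invariant theory.
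\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the main comparison theorem of Barrett and Lee \cite[Theorem 3]{BL}, restated as Theorem \ref{thm:main} below. Let $K$ be the Bergman kernel, let $S$ be the Szeg\H{o} kernel for Fefferman's surface measure, and let $F_B$ and $F_S$ be the associated metrics. The theorem says that for $n\ge3$ the difference
\[
E=(n+1)F_S^2-nF_B^2
\]
extends to the boundary, where it detects sphericity. Since $E$ is the Levi form of the logarithm of $SK=S^{n+1}/K^n$, the main task is to find $SK$ to second order at the boundary.

Barrett and Lee do this by quoting expansions of $K$ and $S$. Those expansions rest on Fefferman's approximate solution of the Monge--Amp\`ere equation, on the classification of CR invariants of low weight, and on a separate evaluation of universal constants \cite{Gr,HKN}. The recent sphericity criteria in \cite{BF,Pe} also start from such expansions. We need none of these three steps. In Moser's coordinates, a Cauchy--Fantappi\`e kernel is so close to the kernel of the ball that the second-order term is just the average of a determinant. The idea of comparing $S$ with a Cauchy--Fantappi\`e kernel is due to Kerzman and Stein \cite{KS}, and Ligocka \cite{Li} carried it over to $K$.

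Section 2 lists the results that we quote; they give no information about the coefficient to be computed. Section 3 contains the computation. In section 4 we deduce the theorem, including a proof of the case of the Chern--Ji theorem that it requires. Section 5 shortens the argument of \cite{BL} for annuli. The separate regularity theorems for $n=1,2$ \cite[Theorems 4 and 5]{BL} are not treated here.

\medskip

{\bf Standing assumption.} Except in section 5, $\W=\{\rho>0\}$ is a bounded strongly pseudoconvex domain in $\C^n$ with $C^\infty$ boundary, and $n\ge3$.

\section{Background}

Fefferman's measure on $\p\W$ is
\[
d\sigma_F=J(\rho)^{1/(n+1)}\frac{d\sigma_E}{\|d\rho\|},\qquad
J(\rho)=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix},
\]
where $\sigma_E$ is Euclidean surface measure. (A constant factor in $\sigma_F$ would not affect $F_S$.) We treat the two kernels together by writing
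\[
(k,\ d\mu,\ N)=(K,\ dV\text{ on }\W,\ n+1)\quad\text{or}\quad(S,\ d\sigma_F\text{ on }\p\W,\ n).
\]
In both cases $k$ is the reproducing kernel of the closure $\HH$ of $\mathcal O(\cl\W)$ in $L^2(\mu)$, by the standard approximation theorem \cite{Ra}. The squared metric $F(z,\xi)^2$ is the Levi form of $\log k(z,z)$ at $\xi$.

Let $\Phi:\W_1\to\W_2$ be biholomorphic, hence smooth up to the boundary \cite{Fe}, and suppose that $\det\Phi'$ has a holomorphic logarithm. Since $J(\rho\circ\Phi)=|\det\Phi'|^2J(\rho)\circ\Phi$, the map $g\mapsto(g\circ\Phi)(\det\Phi')^{N/(n+1)}$ is unitary. The Jacobian factors cancel in $SK$, and we recover \cite[Theorem 1]{BL}:
\begin{equation}\label{eq:inv}
SK_{\W_1}(z,w)=SK_{\W_2}(\Phi(z),\Phi(w)).
\end{equation}

Next let $h$ map $\W$ holomorphically into the unit disc. Multiplication by $h$ is a contraction of $\HH$, so the kernel $(1-h(z)\cl{h(w)})k(z,w)$ is positive semidefinite, and the logarithm of its diagonal is plurisubharmonic. At a zero of $h$ this says that $F(z,\xi)\ge|dh(\xi)|$. This familiar argument from operator theory (cf.\ \cite{Mi}) shows that both metrics dominate the Carath\'eodory metric, as in \cite[Theorem 6]{BL}. Taking $h$ affine gives
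\begin{equation}\label{eq:lower}
F_S(z,\xi),\ F_B(z,\xi)\ \ge\ |\xi|/\operatorname{diam}\W.
\end{equation}

Apart from textbook material, we quote two more results. The proof in \cite{BL} depends on both as well.

\medskip

{\bf (I) The form of the singularity} (\cite{Fe,BS}; see also \cite[\S\S1, 4]{Hi}). We have
\[
k(z,z)=a\rho^{-N}+b\log\rho,\qquad a,b\in C^\infty(\cl\W),\quad a>0\text{ on }\p\W.
\]
The singularity is local: if two domains coincide near a boundary point, then the difference of their kernels on the diagonal is bounded near that point.

\medskip

{\bf (II) Moser's normal form} \cite{CM}. Each boundary point is the origin of local holomorphic coordinates $\z=(z,w)\in\C^{n-1}\times\C$, $v=\operatorname{Im}w$, in which $\W$ is defined by $\rho=w+\bar w-\varphi(z,v)>0$ with
\[
\varphi=P+R,\qquad P=|z|^2+A(z)+v\tilde A(z)+\sum_{\substack{a,b\ge2\\ 5\le a+b\le6}}Q^{a,b}(z).
\]
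Here $P$ is real, $A$ and $\tilde A$ have bidegree $(2,2)$ in $(z,\bar z)$, and $Q^{a,b}$ has bidegree $(a,b)$. With $\Delta=\sum\p^2/\p z_j\p\bar z_j$,
\[
\Delta A=\Delta\tilde A=\Delta^3Q^{3,3}=0.
\]
The remainder $R(z,v)$ is smooth and its Taylor series has only terms of weight at least $7$, where $z$ has weight $1$ and $v$ has weight $2$. The boundary is locally spherical if and only if $A=0$ at every boundary point (for smooth boundaries see \cite[Corollary 2.5]{BS77}).

\section{A reproducing formula and some boundary asymptotics}

Fix a boundary point and coordinates as in (II). Let $H=(A_{j\bar k})$ be the complex Hessian of $A$, and let $q$ be the mean of $|H|^2=\tr H^2$ over the sphere $|z|=1$. Since $\sum A_{j\bar k}z_j\bar z_k=4A$, we have $q=0$ exactly when $A=0$.

\begin{prop}\label{prop:SK}
Let $p=(0,\delta)$. As $\delta\downarrow0$,
\[
SK(p,p)=\frac{(n-1)!}{(n\pi)^n}\left(1+\frac{nq}{2(n-2)}\,\delta^2+O(\delta^{5/2})\right).
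\]
\end{prop}

For the proof we replace $\W$ by a small smooth strongly pseudoconvex subdomain that coincides with it near the given point. By (I), this multiplies $SK(p,p)$ by $1+O(\delta^n)$. By \eqref{eq:inv}, we may then compute in the coordinates $\z$. The function $\rho$ of (II) is now nonnegative on $\cl\W$ and defines $\W$ near $0$.

We write $O_j$ for a function bounded by a constant times $(|z|^2+|w|)^{j/2}$, uniformly for small $\delta$. Away from the origin this just means bounded. Put
\[
w_0=\tfrac12(\rho+|z|^2)+iv,\qquad B=\bar w+\delta-R.
\]
Then $w=w_0+O_4$ and $\operatorname{Re}w_0\ge|z|^2/2$. As $\W$ is small, it follows that $|w_0|\asymp|z|^2+|w|$ on $\cl\W$, and hence that
\begin{equation}\label{eq:denom}
w+\delta=(w_0+\delta)(1+O_2),\qquad B=(\bar w+\delta)(1+O_5),
\end{equation}
with both error terms less than $1/2$ in modulus. In particular $B$ has no zeros on $\cl\W$, and
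\[
f(\z)=\frac{(N-1)!}{\pi^n\,(w+\delta)^N}
\]
belongs to $\HH$. This is the kernel, at the point $p$, of the model domain $w+\bar w>|z|^2$.

\begin{lem}\label{lem:CF}
There is a function $\Theta$ such that
\begin{equation}\label{eq:repr}
g(p)=\int g\,\bar f\,\Theta\,d\mu\quad(g\in\HH),\qquad \Theta=1+L-\gamma|H|^2+O_5.
\end{equation}
Here $L$ is a polynomial in $(z,\bar z)$, with terms of degrees $3$ and $4$ only, whose mean on each sphere $|z|=\mathrm{const}$ is zero. The constant is $\gamma=\frac18$ for $K$ and $\gamma=\frac18-\frac1{2(n+1)}$ for $S$.
\end{lem}

\begin{proof}
Divide each term of $P$ by its degree in $z$ to obtain
\[
G=|z|^2+\tfrac12A+\tfrac12v\tilde A+\sum\tfrac1aQ^{a,b},
\]
and put $\eta_j=\p G/\p z_j$ and $D=\det(G_{j\bar k})$. Euler's identity gives $\sum z_j\eta_j=P$. Choose a cutoff function $\chi$, equal to $1$ near $0$, with $\chi\rho=0$ on $\p\W$, and set
\[
s=(\eta_1,\dots,\eta_{n-1},-1)+(1-\chi)\rho\,\frac{\cl{\z-p}}{|\z-p|^2}.
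\]
On $\p\W$ we have $s\cdot(\z-p)=P-w+\delta+\rho=B$. The form
\[
\Xi=\frac{(n-1)!}{(2\pi i)^n}\,B^{-n}\sum_j(-1)^{j-1}s_j\bigwedge_{l\ne j}ds_l\wedge d\z_1\wedge\dots\wedge d\z_n
\]
is smooth on $\cl\W$. The Cauchy--Fantappi\`e formula \cite{Ra}, with the usual orientation, and Stokes' theorem give
\[
g(p)=\int_{\p\W}g\,\Xi=\int_\W g\,d\Xi,\qquad g\in\mathcal O(\cl\W).
\]
Define $\Theta$ by $\Xi|_{\p\W}=\bar f\,\Theta\,d\sigma_F$ for $S$, and by $d\Xi=\bar f\,\Theta\,dV$ for $K$. The first formula in \eqref{eq:repr} follows, and $\Theta$ is uniformly bounded away from the origin. Near the origin, $\Xi$ is a constant times $B^{-n}d\eta\wedge dz\wedge dw$, where $d\eta=\bigwedge d\eta_j$ and $dz=\bigwedge dz_j$.

For $K$ we have only to differentiate $B^{-n}$. Since $dB=d\bar w+O_5$, \eqref{eq:denom} gives
\begin{equation}\label{eq:ThK}
\Theta=D+O_5.
\end{equation}

For $S$ we use $(z,v)$ as coordinates on $\p\W$, where $w=\varphi/2+iv$ and $d\sigma_F=\frac12J(\rho)^{1/(n+1)}dV(z)\,dv$. Up to sign, the coefficient of $d\bar z\wedge dz\wedge dv$ in $d\eta\wedge dz\wedge dw$ is
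\[
\det\begin{pmatrix}G_{j\bar k}&G_{jv}\\ \frac12\varphi_{\bar k}&i+\frac12\varphi_v\end{pmatrix}
=D\Bigl(i+\tfrac12\tilde A-\tfrac14\sum z_j\tilde A_j\Bigr)+O_5=iD+O_5.
\]
Thus $\Theta=DJ(\rho)^{-1/(n+1)}+O_5$. Now $J(\rho)$ is $|\rho_w|^2=1+O_8$ times the determinant of the Levi form in the frame $\p_{z_j}-(\rho_j/\rho_w)\p_w$. Since $-\rho_j/\rho_w=\bar z_j+O_3$, the matrix of that form is
\[
P_{j\bar k}+\tfrac1{2i}\bigl(\bar z_j\tilde A_{\bar k}-z_k\tilde A_j\bigr)+O_5.
\]
The middle term is $O_4$ and has trace zero, again by Euler's identity. Hence for $S$,
\begin{equation}\label{eq:ThS}
\Theta=D\,\det(P_{j\bar k})^{-1/(n+1)}+O_5.
\end{equation}

It remains to expand two determinants. If $M=O_2$ and $\tr M=O_3$, then $\det(I+M)=1+\tr M-\frac12\tr M^2+O_6$. As $\Delta A=\Delta\tilde A=0$, this gives
\begin{align*}
D&=1+\sum\tfrac1a\Delta Q^{a,b}-\tfrac18|H|^2+O_5,\\
\det(P_{j\bar k})&=1+\sum\Delta Q^{a,b}-\tfrac12|H|^2+O_5.
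\end{align*}
Each $\Delta Q^{a,b}$ has mean zero on spheres. For $a\ne b$ this follows from the rotation $z\mapsto e^{i\theta}z$, and for $a=b=3$ the mean is a multiple of $\Delta^3Q^{3,3}=0$. Substitution in \eqref{eq:ThK} and \eqref{eq:ThS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SK}]
Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\HH$. By \eqref{eq:repr},
\[
k(\cdot,p)=\Pi(f\bar\Theta)=f+e,\qquad e=\Pi\bigl(f(\bar\Theta-1)\bigr).
\]
Evaluating at $p$ and using $\cl{e(p)}=\langle f+e,e\rangle$, we get the exact identity
\begin{equation}\label{eq:exact}
k(p,p)=f(p)+\int(\Theta-1)|f|^2d\mu+\|e\|^2,\qquad \|e\|^2\le\int|\Theta-1|^2|f|^2d\mu.
\end{equation}
Because $\Theta-1=O_3$, the last term will be negligible and the integral can be computed on the model domain.

Indeed, near $0$ use the coordinates $(z,v,\rho)$ in $\W$, or $(z,v)$ on $\p\W$. By \eqref{eq:denom}, $|f|^2d\mu=(1+O_2)\,d\nu$, where $\nu$ is the corresponding measure for the model:
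\[
d\nu=\left|\frac{(N-1)!}{\pi^n(w_0+\delta)^N}\right|^2\cdot
\begin{cases}
\frac12\,dV(z)\,dv\,d\rho\quad\text{on }\{\rho>0\}&\text{for }K,\\
\frac12\,dV(z)\,dv\quad\text{on }\{\rho=0\}&\text{for }S.
\end{cases}
\]
Its total mass is $f(p)$, because $f$ is the model kernel. The dilation $(z,v,\rho)\mapsto(\delta^{1/2}z,\delta v,\delta\rho)$ shows that $\int|w_0|^{5/2}d\nu=C\delta^{5/2-N}$; the integral converges since $5<2N$. The regions away from the origin contribute $O(1)$, which is smaller. So \eqref{eq:repr} and \eqref{eq:exact} give
\[
k(p,p)=f(p)+\int\bigl(L-\gamma|H|^2\bigr)d\nu+O(\delta^{5/2-N}).
\]

The measure $\nu$ is invariant under unitary rotations of $z$. Hence $L$ integrates to zero and $|H|^2$ may be replaced by $q|z|^4$. Integrating out the other variables, we see that $y=|z|^2$ has density proportional to $y^{n-2}(2\delta+y)^{-(N+n-1)}$. By the beta integral, the mean of $y^2$ is $4\delta^2n(n-1)/((N-1)(N-2))$. Therefore
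\begin{align*}
K(p,p)&=\frac{n!}{\pi^n(2\delta)^{n+1}}\left(1-\frac q2\,\delta^2+O(\delta^{5/2})\right),\\
S(p,p)&=\frac{(n-1)!}{\pi^n(2\delta)^{n}}\left(1-\frac{n(n-3)\,q}{2(n+1)(n-2)}\,\delta^2+O(\delta^{5/2})\right).
\end{align*}
The proposition follows, since $\frac n2-\frac{n(n-3)}{2(n-2)}=\frac n{2(n-2)}$.
\end{proof}

\begin{rem}
If $\|A\|$ is the norm of the symmetric coefficient tensor of $A$, then $q=16\|A\|^2/(n(n-1))$. The correction term in Proposition \ref{prop:SK} is thus $2\|A\|^2\rho(p)^2/((n-1)(n-2))$, in agreement with \cite[Theorem 2]{BL}. By (I), the remainder improves automatically to $O(\delta^3)$ for $n\ge4$ and to $O(\delta^3|\log\delta|)$ for $n=3$.
\end{rem}

\section{Comparison with the Bergman metric}

We now return to the original domain $\W$.

\begin{thm}[Barrett--Lee]\label{thm:main}
Let $n\ge3$ and $E=(n+1)F_S^2-nF_B^2$.
\begin{enumerate}
\item[(a)] $E$ is of class $C^{n-2-\epsilon}$ on $T\cl\W=\cl\W\times\C^n$ for every $\epsilon>0$.
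\item[(b)] The ratio $F_B/F_S$ lies between two positive constants depending only on $\W$.
\item[(c)] At each boundary point, $E$ vanishes on the complex tangent space.
\item[(d)] $E$ vanishes on the whole real tangent bundle $T(\p\W)$ if and only if $\p\W$ is locally spherical.
\item[(e)] For simply connected $\W$, $E$ vanishes on $T\cl\W$ if and only if $\W$ is biholomorphic to the unit ball $\B^n$.
\end{enumerate}
\end{thm}

\begin{proof}
By (I), the functions $\rho^nS$ and $\rho^{n+1}K$ are positive and of class $C^{n-\epsilon}$ on $\cl\W$. Hence $u=\log SK(z,z)$ belongs to $C^{n-\epsilon}(\cl\W)$. Its Levi form is $E$, which proves (a). In particular $|E|\le C|\xi|^2$. By \eqref{eq:lower}, $|E|$ is then at most a constant times each of $F_S^2$ and $F_B^2$, and (b) follows.

Proposition \ref{prop:SK}, applied at every boundary point, shows that $u$ is constant on $\p\W$ and that $du=0$ there. Since $u\in C^2(\cl\W)$, its real Hessian at a boundary point has only a normal component. In the coordinates of (II) we therefore have
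\[
u=u(0)+\frac{nq}{2(n-2)}(\operatorname{Re}w)^2+o(|\z|^2),\qquad\text{so}\qquad
E(0,\xi)=\frac{nq}{4(n-2)}\,|\xi_n|^2.
\]
The complex tangent space is $\{\xi_n=0\}$, which gives (c). The real tangent space is $\{\operatorname{Re}\xi_n=0\}$, and $E$ vanishes on it exactly when $A=0$. So (d) follows from (II).

For (e), note that on the ball $k(z,z)$ is a constant times $(1-|z|^2)^{-N}$, so that $SK$ is constant. If $\W$ is biholomorphic to the ball, then $E\equiv0$ by \eqref{eq:inv}. The converse follows from (d) and Proposition \ref{prop:ball} below.
\end{proof}

The next result is due to Chern and Ji \cite{CJ}. We prove it so that the difficulty of (e) is not left in a citation. The method is that of developing maps and Hartogs extension, as in \cite{BS76,NS}, and no novelty is claimed for it.

\begin{prop}\label{prop:ball}
If $\W$ is simply connected and $\p\W$ is locally spherical, then $\W$ is biholomorphic to $\B^n$.
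\end{prop}

\begin{proof}
By Lewy's extension theorem, a local CR equivalence of $\p\W$ with the sphere extends to a diffeomorphism $\Phi$ between relatively open subsets of $\cl\W$ and $\cl{\B^n}$, holomorphic in the interior. Call such a map a chart. By the Poincar\'e--Alexander theorem \cite{Al}, two charts differ near a common boundary point by an automorphism of $\B^n$, and hence by a projective map.

To a chart we attach the column vector $Z=(\det\Phi')^{-1/(n+1)}(1,\Phi)^t$ and the matrix $W=(Z,\p_1Z,\dots,\p_nZ)$. Then $\det W=1$, and this condition determines the lift $Z$ of $\Phi$ up to a root of unity. A change of chart therefore multiplies $W$ on the left by a constant matrix. So the matrices $\alpha=W^{-1}dW$ of holomorphic $1$-forms patch together on an inner collar of $\p\W$. The boundary is connected because $\W$ is pseudoconvex, and $\alpha$ extends to $\W$ by Hartogs' theorem. The equation $d\alpha+\alpha\wedge\alpha=0$ persists by the identity theorem.

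As $\W$ is simply connected, one of the local matrices $W$ now continues to a solution of $dW=W\alpha$ on all of $\W$. The relations $W=(Z,\p_1Z,\dots,\p_nZ)$ and $\det W=1$ persist too, so $\Psi=[Z]:\W\to\mathbb{CP}^n$ is locally biholomorphic. Near each boundary point, $\Psi$ is a chart followed by a projective map. The boundary points at which this map preserves $\B^n$ form a nonempty open and closed set. Hence $\Psi$ is a chart near every boundary point.

If some value of $\Psi$ lay outside $\B^n$, we could pass through it a projective hyperplane that misses $\B^n$. Its preimage would be a nonempty compact complex hypersurface in $\W$, which is impossible. Thus $\Psi:\W\to\B^n$ is proper and locally biholomorphic. It is a covering of the ball, and so it is biholomorphic.
\end{proof}

\section{Comparison on annuli}

Barrett and Lee also show that the metrics are not comparable uniformly in the domain \cite[Theorem 7]{BL}. We use their examples, but a variance formula removes most of the calculation.

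\begin{thm}[Barrett--Lee]
On the annuli $\{r<|z|<1\}\subset\C$, the ratio $F_S/F_B$ takes arbitrarily large and arbitrarily small values.
\end{thm}

\begin{proof}
Put $x=|z|^2$ and $\ell=\log(1/r)$. We have $k(z,z)=\sum_{j\in\mathbb Z}x^j/\|z^j\|^2$. Differentiating $\log k$ twice in $\log x$ shows that $xF(z,1)^2$ is the variance of $j$ for the weights $x^j/\|z^j\|^2$. Up to constant factors, $\|z^j\|^2$ is $1+r^{2j+1}$ for $S$ and $(1-r^{2j+2})/(j+1)$ for $K$, the latter being read as $2\ell$ when $j=-1$.

Let $r\to0$. The table lists the leading weights, scaled so that the largest is $1$. The other weights are of smaller order and decay geometrically in $|j|$.
\[
\begin{array}{c|c|c|c|c}
x&\text{kernel}&j&\text{weights}&\text{variance}\\ \hline
r&S&-1,\ 0&1,\ 1&\sim1/4\\
r&K&-2,\ -1,\ 0&2r\ell,\ 1,\ 2r\ell&\sim4r\ell\\
r^{2/5}&S&0,\ 1&1,\ x&\sim x\\
r^{2/5}&K&-1,\ 0&1,\ 2x\ell&\sim2x\ell
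\end{array}
\]
Thus $(F_S/F_B)^2\sim1/(16r\ell)\to\infty$ at $x=r$, and $(F_S/F_B)^2\sim1/(2\ell)\to0$ at $x=r^{2/5}$.
\end{proof}

\end{document}
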